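# Replica symmetry breaking moves the tricritical point of random (2+p)-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold of random (2+p)-SAT equals 1/(1−p) as long as the fraction p of 3-clauses is below a tricritical value p₀. Monasson and Zecchina placed p₀ between 2/5 and 0.416 within replica symmetric theory, and asked whether symmetry breaking could change it. We show that it does. We first determine the replica symmetric value exactly: it is Γ(2/3)²/[Γ(2/3)²+Γ(1/3)] = 0.40633…. We then prove that p₀ < 0.406, using a scale-invariant hierarchical trial state whose cost can be computed in terms of Gamma functions.

## I. Introduction

Random Boolean formulas pass abruptly from satisfiable to unsatisfiable as the number α of clauses per variable grows, and the instances near the threshold are the hardest for search algorithms. For 2-SAT the threshold is α = 1 and is governed by a branching process of implications. For 3-SAT it is a collective phenomenon, described by spin glass theory. The (2+p)-SAT model mixes the two kinds of clause in order to find where one mechanism gives way to the other [1].

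Monasson and Zecchina [2] studied the crossover at the replica symmetric (RS) level. They found that the 2-clauses alone fix the threshold for p < p₀, with 2/5 ≤ p₀ ≤ 0.416, and their numerical extrapolation suggested 0.41. They left open whether replica symmetry breaking (RSB) affects p₀. Biroli, Monasson and Weigt [3] later argued, under some assumptions, that an RS variational calculation gives 2/5.

On the rigorous side, Achlioptas, Kirousis, Kranakis and Krizanc [4] proved 2/5 ≤ p₀ ≤ 0.695. Achlioptas and Menchaca-Mendez [5] brought the upper bound down to about 1/2 by zero-temperature interpolation. The interpolation method for diluted models is due to Franz and Leone [6] and to Panchenko and Talagrand [7]. Its hierarchical zero-temperature form for K-SAT is set out by Panchenko [8].

In this paper we prove an upper bound on p₀ that lies strictly below the exact RS value. Section II defines the model and states the results. Section III gives the interpolation bound and treats the RS equation. In Section IV we expand around the 2-SAT threshold and construct the trial state. The integrals are computed in the Appendix.

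## II. The model and the results

A formula on N variables has aN clauses of length two and ΔN clauses of length three, chosen independently and uniformly. In the usual parameters, a = α(1−p) and Δ = αp. Let E_GS be the least number of clauses violated by an assignment.

For a > 1 the 2-clauses are already unsatisfiable with high probability. As in [4], we define p₀ as the supremum of those p for which the formula is satisfiable with high probability at every α < 1/(1−p).

**Theorem 1.** *There are ε, c > 0 such that, for a = 1−ε and Δ = 0.6835, we have E_GS ≥ cN with high probability. Consequently*

$$p_0\le 0.6835/1.6835<0.406 .$$

The second statement follows from the first by monotonicity. If p/(1−p) > 0.6835 and α is close enough to 1/(1−p), both clause densities exceed those in the theorem.

To compare with RS theory, let z be the effective field on a variable. Put g(t) = P(z > t) for 0 < t < 1, and g(t) = 0 for t ≥ 1. The self-consistent equation of [2] says that

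$$z\overset{d}{=}U-U',\tag{1}$$

where U and U′ are independent compound Poisson variables whose jumps larger than t have intensity

$$\nu(t)=a\,g(t)+\tfrac32\Delta\,g(t)^2 .$$

The corresponding energy is e_RS = E min(U,U′) − a∫g² − 2Δ∫g³. The solution z = 0 describes the satisfiable phase. Set

$$\Delta_{RS}=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}=0.68446\ldots,\qquad p_{RS}=\frac{\Delta_{RS}}{1+\Delta_{RS}}=0.40633\ldots$$

**Theorem 2.** *(i) If a ≤ 1 and Δ ≤ Δ_RS, the only solution of (1) is z = 0. (ii) If Δ > Δ_RS, then e_RS > 0 for some a < 1 and some symmetric law of z.*

Thus p_RS is the RS tricritical point. For 0.406 ≤ p ≤ p_RS, RS theory predicts satisfiability at every α < 1/(1−p), and Theorem 1 shows that this prediction is false.

## III. Statistical mechanics analysis

### A. Trial states and their cost

Fix Parisi parameters 0 < m₁ < … < m_r. A *message* of type (i,η) is a Bernoulli variable ω of mean η < 1, attached to level i. The value ω = 1 stands for a literal frozen to false, as in survey propagation [9].

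Let V be a function of finitely many independent messages. Its cost 𝓔(V) is obtained by eliminating the messages one at a time, from the highest level to the lowest, by the rule

$$V\longmapsto -m^{-1}\ln \mathbb E\,e^{-mV}.$$

Here the expectation is over one message and m is the parameter of its level. The order within a level does not matter. The cost is monotone in V, and it is additive over functions of disjoint sets of messages.

If V equals v₀ for ω = 0 and v₁ for ω = 1, one elimination gives v₀ + T(v₁−v₀), where

$$T(v)=-m^{-1}\ln\left(1-\eta+\eta e^{-mv}\right),\qquad h:=T(\infty).\tag{2}$$

The function T is increasing and concave, and T(0) = 0. For an event S we write f(S) = lim_{θ→∞} 𝓔(θ1_S).

A *trial state* is a probability law on types. Draw all types independently from this law. Let W and W′ be independent sums, each consisting of Poisson(a) messages and Poisson(3Δ/2) products of two messages. For θ > 0 put

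$$\mathcal P_\theta=\mathbb E\,\mathcal E\big(\theta\min(W,W')\big)-a\,\mathbb E\,\mathcal E(\theta\omega_1\omega_2)-2\Delta\,\mathbb E\,\mathcal E(\theta\omega_1\omega_2\omega_3).\tag{3}$$

The outer expectations are over the types and the Poisson numbers.

### B. Averaging over the formula

The next bound is that of [6,7]. We include the proof for mixed clause lengths.

**Proposition 3.** *If 𝒫_θ > 0, then E_GS ≥ N𝒫_θ/(2θ) with high probability.*

*Proof.* We may take Poisson numbers of clauses with independent literals, since this changes the mean of E_GS by O(√N).

Fix L > m_r and put β = Lθ. Let (v_γ), γ ∈ ℕʳ, be the weights of the Ruelle cascade with parameters mᵢ/L. A message of level i takes a value ω^γ that depends only on (γ₁,…,γᵢ), independently for distinct prefixes. For fixed types, the cascade identity [10, Theorem 2.9] reads

$$\mathbb E\ln\sum_\gamma v_\gamma e^{-LV^\gamma}=-L\,\mathcal E(V).\tag{4}$$

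Write α₂ = a and α₃ = Δ. For 0 ≤ t ≤ 1, let H_t(σ,γ) count the violated clauses in the following independent families, for K = 2, 3:

- Poisson(tα_K N) ordinary K-clauses;
- Poisson((1−t)Kα_K N) clauses made of one literal and K−1 fresh messages;
- Poisson(t(K−1)α_K N) clauses made of K fresh messages.

Put Φ(t) = N⁻¹ E ln Σ_{σ,γ} v_γ e^{−βH_t}. Differentiating the Poisson laws and expanding the logarithm gives

$$\Phi'(t)=-\sum_{K=2,3}\alpha_K\sum_{j\ge1}\frac{(1-e^{-\beta})^j}{j}\,\mathbb E\left\langle p_j^K-Kp_jq_j^{K-1}+(K-1)q_j^K\right\rangle .$$

The bracket averages over j replicas (σ,γ). The number p_j is the fraction of literals false in all of them, and q_j is the probability that a fresh message equals 1 in all of them. Convexity of x^K on [0,∞) gives Φ′ ≤ 0.

By (4) and additivity,

$$\Phi(0)\le\ln2-L\,\mathbb E\,\mathcal E\big(\theta\min(W,W')\big),$$

$$\Phi(1)\ge-\frac{\beta\,\mathbb E E_{GS}}{N}-La\,\mathbb E\,\mathcal E(\theta\omega_1\omega_2)-2L\Delta\,\mathbb E\,\mathcal E(\theta\omega_1\omega_2\omega_3).$$

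Letting L → ∞ gives θ E E_GS ≥ N𝒫_θ. Changing one clause changes E_GS by at most one, so the bounded differences inequality completes the proof. ∎

### C. The replica symmetric equation

We prove Theorem 2(i) by testing (1) against Ψ(u) = u^{2/3}. For 0 ≤ u ≤ v define the symmetric kernel

$$k(u,v)=2\Psi(v)-\Psi(v+u)-\Psi(v-u)=\sum_{n\ge1}d_n\,u^{2n}v^{2/3-2n},\qquad d_n=-2\binom{2/3}{2n}>0 .$$

With ξ = ln(v/u), the n-th monomial is (uv)^{1/3}e^{−(2n−1/3)|ξ|}, while Ψ(min(u,v)) = (uv)^{1/3}e^{−|ξ|/3}. For A ≥ A₀ > 0, the function e^{−A|ξ|} − (A₀/A)e^{−A₀|ξ|} has a nonnegative Fourier transform. Since U and U′ are independent with the same law, it follows that

$$\mathbb E\,k(U,U')\ge\kappa_0\,\mathbb E\,\Psi(\min(U,U')),$$

where

$$\kappa_0=\sum_n\frac{d_n}{6n-1}=\frac13\int_0^1\frac{2-(1-v)^{2/3}-(1+v)^{2/3}}{v^{4/3}}\,dv=\frac13\Big[-6-B\big(-\tfrac13,\tfrac53\big)-\tfrac12B\big(-\tfrac13,-\tfrac13\big)\Big].$$

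The Beta integrals are analytically continued, and the factor 1/2 comes from the symmetry v → 1/v. Both Beta values equal −6Δ_RS, so κ₀ = 3Δ_RS − 2.

By the definition of k,

$$\Psi(|U-U'|)=2\Psi(U)+2\Psi(U')-\Psi(U+U')-2\Psi(\min(U,U'))-k(U,U').\tag{5}$$

The function Ψ is a positive mixture of the functions 1−e^{−λu}. If E e^{−λU} = e^{−x}, then 4(1−e^{−x}) − (1−e^{−2x}) ≤ 2x. Hence the first three terms of (5) have total mean at most 2∫Ψ′ν. Also P(U > t) ≥ 1−e^{−ν(t)}. Equation (1) therefore implies

$$2\int\Psi' g\ \le\ \mathbb E\,\Psi(|z|)\ \le\ \int\Psi'\left[2\nu-3\Delta_{RS}(1-e^{-\nu})^2\right].\tag{6}$$

The bracket increases with ν, so we may replace ν by ν̄ = g + (3/2)Δ_RS g². By symmetry g ≤ 1/2. Wherever g > 0 we have ν̄ > g + g² ≥ −ln(1−g), so the bracket is strictly less than 2g. Thus (6) forces g = 0. ∎

## IV. Analysis of the critical region

### A. The cubic term

Let M be a finite measure on types, with η bounded away from 1. Write A, B, C for the events {ω = 1} of three independent messages, and denote intersections by juxtaposition. Define

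$$\mathcal C(M)=\iiint\Big[\Delta f(ABC)+f((A\cup B)C)-f(AC)-f(BC)\Big]\,dM^{\otimes3}.\tag{7}$$

**Lemma 4.** *If 𝒞(M) > 0, then 𝒫_θ > 0 for some trial state, some finite θ and some a < 1.*

*Proof.* Take a = 1 and θ = ∞. Use the trial state ρM, completed to a probability law by messages with η = 0. Every cost is at most a constant times the number of messages with η > 0 that it involves, so we may expand in ρ.

Put I₂ = ∬f(AB) and I₃ = ∭f(ABC). The first term of (3) vanishes unless both W and W′ contain a nontrivial term. Its expansion is

$$\rho^2I_2+3\Delta\rho^3I_3+\rho^3\iiint\big[f((A\cup B)C)-f(AC)-f(BC)\big]+O(\rho^4).$$

The other two terms of (3) subtract ρ²I₂ + 2Δρ³I₃. Hence 𝒫_∞ = ρ³𝒞(M) + O(ρ⁴), which is positive for small ρ. Fix such a ρ. Dominated convergence as θ → ∞, followed by continuity in a, gives the claim. ∎

*Proof of Theorem 2(ii).* The same expansion applies to e_RS. Messages are now real fields, intersection is the minimum, and union is the sum. For independent exponential fields of rates s₁, s₂, s₃, the integrand of (7) has mean

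$$\frac{\Delta}{s_1+s_2+s_3}-\frac{s_3}{(s_1+s_3)(s_2+s_3)}.$$

Give the rates the measure s^{−2/3}ds on [1,R]. As R → ∞, the cubic term is

$$\left[\Delta\,\Gamma(1/3)^3-\Gamma(1/3)^2\,\Gamma(2/3)^2\right]\ln R+o(\ln R),$$

which is positive if Δ > Δ_RS. Truncate the fields at a large value and rescale them into (0,1). Then conclude as in Lemma 4. ∎

### B. A solvable family of trial states

Take three messages with m₁ ≤ m₂ ≤ m₃, and put y = T₂(h₃). Repeated use of (2) gives

$$f(A_1A_2)=T_1(h_2),\quad f(A_1A_3)=T_1(h_3),\quad f(A_2A_3)=y,\quad f(A_1A_2A_3)=T_1(y),$$

$$f((A_2\cup A_3)A_1)=T_1(h_2+h_3),$$

$$f((A_1\cup A_3)A_2)=y+T_1(h_2-y),\qquad f((A_1\cup A_2)A_3)=y+T_1(h_3-y).$$

Summing the integrand of (7) over the three choices of C, we obtain

$$\begin{aligned}3\Delta\,T_1(y)&+[T_1(h_2+h_3)-T_1(h_2)-T_1(h_3)]\\&+[T_1(h_2-y)-T_1(h_2)]+[T_1(h_3-y)-T_1(h_3)].\end{aligned}\tag{8}$$

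The first term is nonnegative and each bracket is nonpositive.

For 0 < φ < 1, give η the infinite measure

$$\mu(d\eta)=\frac{\sin\pi\varphi}{\pi}\,\eta^{-\varphi-1}(1-\eta)^{\varphi-1}\,d\eta .$$

With this choice, ∫T(v)dμ = (1−e^{−φmv})/(φm). A single message therefore acts on average like an exponential RS field of rate φm. Several messages together do not, and the difference is governed by

$$b(u)=\frac{\Gamma(1+\varphi+u)}{\Gamma(1+\varphi)\,\Gamma(1+u)} .$$

The Appendix shows that b is increasing and concave, and proves the following formula.

**Lemma 5.** *Let (φm₁, φm₂, φm₃) = (x, 1, s), with x ≤ 1 ≤ s. Put*

$$\tau_j=s\Big(1+\frac j\varphi\Big),\qquad c_j=\frac{\sin\pi\varphi}{\pi\varphi}\,\frac{(\varphi)_j}{j!},\qquad B_j=\frac{b(\varphi\tau_j+\varphi x)}{b(\varphi\tau_j)},$$

*where (φ)_j is the rising factorial. Then*

$$\Lambda(\lambda):=\sum_{j\ge0}\frac{c_j\lambda}{\lambda+\tau_j}=\frac{\lambda\,b(\varphi\lambda/s)}{\lambda+s}\le\frac\lambda s .$$

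*Each of the four terms of (8) is integrable against μ^{⊗3}. Their total integral is G = G₀ + Σ_{j≥0} c_jN_j, where*

$$G_0=\frac{3\Delta\,\Lambda(1+x)}{1+x}-\frac{\Lambda(1)-\Lambda(x)}{1-x}-b(\varphi x)\,\frac{\Lambda(1)+\Lambda(x)}{1+x},\tag{9}$$

$$N_j=\frac{3\Delta(B_j-1)}{\tau_j+1+x}+\frac{\tau_j(1-1/B_j)}{(\tau_j+1)(\tau_j+x)}\ \ge0 .\tag{10}$$

*At x = 1, the difference quotient in (9) means Λ′(1).*

### C. Summing over scales

From now on, φ = 1/5, Δ = 0.6835 and κ = 3Δ−2 = 0.0505. For i = 1,…,r, let level i have parameter mᵢ = 4ⁱ/φ and carry the measure 4^{i/3}μ. Call the resulting measure on types M_r.

Multiplying all the mᵢ by a constant divides every cost by that constant. Hence a triple of levels (i−k, i, i+l) contributes an amount independent of i, and

$$\mathcal C(M_r)=2\sum_{k,l\ge0}(r-k-l)_+\,w_{kl}\,G_{kl}.\tag{11}$$

Here G_kl is G at x = 4⁻ᵏ and s = 4ˡ. The weight w_kl is 4^{(l−k)/3}, multiplied by 1/2 if exactly one of k, l is zero, and by 1/6 if both are.

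Write

$$G_{kl}=\frac{\kappa}{1+x+s}-D_{kl}.$$

We bound the two parts separately.

*The positive part.* Let g_*(t) = Σ_{i∈ℤ} 4^{i/3}exp(−4ⁱt). Expanding the cube gives

$$6\sum_{k,l}\frac{w_{kl}}{1+x+s}=\int_1^4g_*(t)^3\,dt .$$

The function t^{1/3}g_*(t) is periodic in ln t, with mean Γ(1/3)/ln 4. By Jensen's inequality,

$$\sum_{k,l}\frac{\kappa\,w_{kl}}{1+x+s}\ge\frac{0.0505\;\Gamma(1/3)^3}{6(\ln4)^2}>0.0842 .\tag{12}$$

*The terms with k, l ≤ 3.* Since N_j ≥ 0, we have D_kl ≤ P − Q, where

$$P=\frac{\kappa}{1+x+s}-G_0,\qquad Q=c_0N_0+c_1N_1 .$$

Both are finite expressions in Gamma functions, given by (9) and (10). The table lists P − Q in units of 10⁻⁵, with P rounded up and Q rounded down. The last column bounds Σ_l w_kl(P−Q), in the same units.

| | l = 0 | l = 1 | l = 2 | l = 3 | weighted sum |
|---|---|---|---|---|---|
| k = 0 | 10810 − 3785 | 3574 − 1235 | 599 − 163 | 103 − 12 | 3759 |
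| k = 1 | 7527 − 1405 | 1636 − 371 | 210 − 43 | 31 − 3 | 3529 |
| k = 2 | 2634 − 398 | 492 − 97 | 59 − 10 | 9 − 0 | 756 |
| k = 3 | 634 − 103 | 120 − 24 | 15 − 2 | 3 − 0 | 116 |

The entries were evaluated by hand from the standard series and recurrence for Γ. For example, take k = l = 0. Then b(0.2) = 1.052465, b(0.4) = 1.096798 and Λ′(1) = 0.287076, which give P = 0.108090. Also c₀ = 0.935489, c₁ = c₀/5, B₀ = 1.042123 and B₁ = 1.020855, which give Q = 0.037855.

These sixteen terms contribute at most 0.0816 to Σw_kl D_kl.

*The remaining terms.* Inserting the series for Λ into (9) gives

$$G_0=\sum_jc_j\left[\frac{\kappa}{1+x+\tau_j}-\ell(\tau_j)\right]-(b(\varphi x)-1)\,\frac{\Lambda(1)+\Lambda(x)}{1+x},$$

where

$$\ell(\tau)=\frac{2x\tau}{(1+x+\tau)(1+x)(1+\tau)(x+\tau)}\le\frac{2x}{(1+\tau)^2}.$$

We use three estimates.

- Since b ≥ 1, we have Σc_j/(1+x+τ_j) ≥ 1/(1+x+s).
- Since τ_j ≥ s, we have Σc_j/(1+τ_j)² ≤ Λ(1)/(1+s) ≤ 1.053/(1+s)².
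- By concavity, b(φx) − 1 ≤ φb′(0)x ≤ 0.058x, since b′(0) = 0.2881….

Together with Λ(λ) ≤ λ/s, they give

$$D_{kl}\le x\left[\frac{2.11}{(1+s)^2}+\frac{0.058}{s}\right].\tag{13}$$

The weighted sums of this bound are controlled by geometric series. The region l ≥ 4 contributes at most 0.687 × 0.00262 < 0.0018, the two factors being the sums over k and over l. The region k ≥ 4, l ≤ 3 contributes at most 0.000731 × 0.483 < 0.0004.

### D. The upper bound on the tricritical point

Combining these estimates with (12),

$$\sum_{k,l}w_{kl}G_{kl}>0.0842-0.0816-0.0018-0.0004>0 .$$

By (13), the negative parts of the summands are summable. Dividing (11) by r and applying Fatou's lemma shows that 𝒞(M_r) > 0 for some finite r.

Now restrict μ to δ ≤ η ≤ 1−δ. Each of the four terms of (8) has a fixed sign and a finite integral. By monotone convergence, 𝒞 remains positive for small δ > 0. The restricted measure is finite and has η bounded away from 1, so Lemma 4 applies. Proposition 3 then proves Theorem 1. ∎

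## V. Conclusion

The RS tricritical point is p_RS = 0.40633…. This lies inside the interval of [2] and agrees with its extrapolation, but it differs from the value 2/5 proposed in [3]. The true tricritical point is strictly smaller than p_RS, so the RS theory is not exact for this quantity.

The symmetry breaking enters through the function b. Setting b ≡ 1 in Lemma 5 recovers the RS expression for exponential fields. The actual b produces both a gain and a loss, and Section IV shows that the gain prevails at φ = 1/5.

We have not determined p₀, and we do not improve the lower bound of [4]. Our bound concerns the point where the threshold leaves the curve 1/(1−p), and we prove nothing about the order of the transition there. There is no reason to think that our trial state is optimal.

## Appendix: Calculation of the cubic term

We prove Lemma 5. In terms of the odds o = η/(1−η), the measure is μ = π⁻¹ sin(πφ) o^{−φ−1}do, and e^{mh} = 1+o. Euler's Beta integral gives

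$$\int T'(v)\,d\mu=e^{-\varphi mv},\qquad \int\eta^{\,j+1}d\mu=\frac{(1-\varphi)_j}{j!},\qquad \int\big[1-(1+o)^{-u}\big]d\mu=\frac{u\,b(u)}{u+\varphi}.\tag{A1}$$

Replacing u by 1+u in the last formula yields b(u) = ∫[1−(1+o)^{−1−u}]dμ. So b is increasing and concave, and in particular B_j ≥ 1.

Under μ, the variable h₃ has density

$$\frac{\sin\pi\varphi}{\pi}\,m_3\,e^{-sh}\left(1-e^{-m_3h}\right)^{-\varphi-1}=\sum_{j\ge0}c_j\,\tau_je^{-\tau_jh}.\tag{A2}$$

By (A1) and (A2), both expressions for Λ(λ) equal ∫(1−e^{−λh₃})dμ. This is at most λ∫h₃dμ = λ/s.

We now integrate (8) term by term, which is allowed because each term has a fixed sign. Integration over η₁ replaces T₁(v) by (1−e^{−xv})/x. Put

$$\sigma=\varphi x,\qquad V=e^{-m_2h_3},\qquad Y=e^{-m_2y}=1-\eta_2(1-V).$$

*First bracket.* It equals −(1−e^{−xh₂})(1−e^{−xh₃})/x. By (A1), its integral is −b(φx)Λ(x)/(1+x).

*Second bracket.* It equals −[(1+o₂V)^{−σ} − (1+o₂)^{−σ}]/x. Rescaling o₂ in (A1), the integral over η₂ is −b(φx)(1−V^φ)/(1+x). Since V^φ = e^{−h₃}, the full integral is −b(φx)Λ(1)/(1+x).

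*The other two terms.* They equal 3Δ(1−Y^σ)/x and −V^σ(Y^{−σ}−1)/x. By (A2) it suffices to take h₃ exponential of rate τ. Put t = φτ. Then

$$\mathbb E(1-V)^n=\frac{n!}{(t+1)_n},\qquad \mathbb E\,V^\sigma(1-V)^n=\frac{t\,n!}{(t+\sigma)_{n+1}} .$$

Expand Y^{±σ} in powers of η₂(1−V), use the moments in (A1), and apply Gauss's formula for ₂F₁ at 1. With B = b(t+σ)/b(t), we obtain

$$\mathbb E\!\int(1-Y^\sigma)\,d\mu=\frac{\sigma\;{}_2F_1(1-\sigma,1-\varphi;t+2;1)}{t+1}=\frac{xB}{\tau+1+x},$$

$$\mathbb E\!\int V^\sigma(Y^{-\sigma}-1)\,d\mu=\frac{\sigma t\;{}_2F_1(1+\sigma,1-\varphi;t+\sigma+2;1)}{(t+\sigma)(t+\sigma+1)}=\frac{x\tau}{(\tau+1)(\tau+x)\,B}.$$

Sum these over τ = τ_j with weights c_j. Both series converge, because B_j is bounded and Σc_j/τ_j = 1/s. Setting B_j = 1 and using partial fractions gives the first two terms of (9). The remainder is Σc_jN_j. ∎

As a check, the three brackets of (8) must have equal integrals when x = s = 1. For φ = 1/5, the formulas above give −0.27692 for each.
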